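\documentclass[a4paper,runningheads,envcountsame,orivec]{llncs}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\title{Higher Tripos Theory without Coherent Fullness or Truncation Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Higher Tripos Theory without Coherent Fullness or Truncation Bounds}
\institute{}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Ex}{\operatorname{Ex}_{\infty}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Cod}{\operatorname{Cod}}
\newcommand{\Fix}{\operatorname{Fix}}
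\newcommand{\fib}{\operatorname{fib}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\refl}{\operatorname{refl}}
\newcommand{\isContr}{\operatorname{isContr}}
\newcommand{\isEquiv}{\operatorname{isEquiv}}
\newcommand{\Rig}{\operatorname{Rig}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Step}{\operatorname{Step}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\prop}{\mathrm{prop}}
\newcommand{\Trip}{\mathsf{Trip}^{+}_{\infty}}
\newcommand{\ETop}{\mathsf{ETop}^{+}_{\infty}}
\newcommand{\TT}{\mathsf T_{\infty}}
\newcommand{\core}{^{\simeq}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}

\begin{document}
\maketitle
\begin{abstract}
Maruyama's higher tripos-to-topos construction assumes coherent fullness,
which supplies section codes at every finite height, and a finite truncation
bound on each universe. We remove both assumptions.
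We prove that a finitely complete $\infty$-category is locally cartesian closed
as soon as it has a subobject classifier and enough univalent universes closed
under dependent sums and identity types. No colimits, exactness, truncation
bounds, or natural numbers are assumed. A finite-limit-preserving functor that
preserves these classifiers automatically preserves dependent products.
Consequently, the higher exact completion of a doctrine with weak universes is
locally cartesian closed if and only if it contains the equivalence object of
each generic family, and the logical adjunction extends to all such doctrines.
We also show that section codes cannot replace this condition for untruncated
families.
\end{abstract}

\section{Introduction}\label{sec:intro}
A univalent universe represents the equivalences between the types it
classifies. It says nothing directly about non-invertible maps, so
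constructions of elementary $\infty$-toposes supply function types separately.
Higher tripos theory~\cite{MarTripos} obtains them from codes for sections, by
an induction that terminates only for truncated families. We show that, in the
presence of a subobject classifier, the universes themselves provide all
dependent products. This gives a higher tripos-to-topos construction for
arbitrary homotopy types, under a hypothesis that is necessary as well as
sufficient.

\paragraph*{Background.}
In an ordinary category, finite limits and power objects imply local cartesian
closure~\cite[\S A2.3]{Johnstone}. This is why the triposes of
Hyland-Johnstone-Pitts~\cite{HJP} need no axiom about functions between
quotients. Maruyama's $\infty$-triposes do have such an axiom. Their source is
a regular $\infty$-category $\C$, and their output is Stefanich's exact
completion $\Ex(\C)$~\cite{Stefanich}. \emph{Coherent fullness} asks for codes
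that locally represent the sections of every truncated family of the
completion. In addition, each generic family $p_i$ must be truncated. Under
these assumptions and five closure conditions, Maruyama proves that $\Ex(\C)$
is an elementary $\infty$-topos and that the construction is a left adjoint.
Every object of the resulting $\infty$-topos is truncated.
We prove the following results.

\paragraph*{Dependent Products from Univalent Universes.}
Let $\E$ have finite limits, a subobject classifier, and enough univalent
universes closed under dependent sums and identity types. Then $\E$ is locally
cartesian closed, has a natural-number object, and is idempotent complete
(Theorem~\ref{thm:main}). A functor preserving finite limits and the classifiers
preserves dependent products (Theorem~\ref{thm:preservation}). These are higher
counterparts of the classical facts about power objects and logical functors.

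\paragraph*{Tripos-to-Topos Construction and Logical Adjunction.}
For a weak universe hierarchy with no truncation bounds, $\Ex(\C)$ is locally
cartesian closed exactly when it contains one specified object for each level:
the object $\Eq(p_i)$ of equivalences between fibres of the generic family
(Theorem~\ref{thm:construction}). This object plays the role of bi-implication
on the generic predicate of a classical tripos. The logical adjunction holds
for all doctrines satisfying this condition, and its morphisms are not required
to preserve section codes (Theorem~\ref{thm:adjunction}). It restricts to
Maruyama's adjunction on closed bounded hierarchies.

\paragraph*{Sharpness.}
Coherent fullness cannot simply be extended to infinite height. There is an
exact $\infty$-category with a weak universe hierarchy and section codes for
every family that is not cartesian closed
(Proposition~\ref{prop:counterexample}).

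\paragraph*{Related Work.}
Local cartesian closure is an axiom in the definitions of elementary
$\infty$-topos by Shulman~\cite{ShulmanDef} and Apol-Petrowitsch~\cite{AP}, and
in the internal language theorem of~\cite{MarLanguage}. Rasekh derives it from
complete Segal universes~\cite{Rasekh}, which classify all maps between the
families they classify. Our universes classify only equivalences. The higher
realizability toposes of~\cite{AAB,MarRealizability} consist of truncated
objects, and~\cite{MarRealizability} obtains its products from section codes
over projective covers.

Several steps of our proof adapt arguments known in the presence of function
types. Natural numbers have been constructed from the circle~\cite{RasekhNNO,SW}
and, in the Coq-HoTT library, from univalence and propositional
resizing~\cite{CoqHoTT}. Frey and Rasekh construct coproducts from a subobject
classifier~\cite{FR}, and Shulman splits idempotents using sequential
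limits~\cite{ShulmanIdem}. We need versions of these results before function
types are available. The tower in Lemma~\ref{lem:resolution} is a limit-theoretic
relative of Rijke's join construction~\cite{Rijke} and of Kraus's coherently
constant functions~\cite{Kraus}. We also use the Eilenberg swindle and
Funayama's embedding of a frame into a Boolean algebra.

\paragraph*{Organization.}
Section~\ref{sec:universes} states the existence and preservation theorems for
dependent products. Section~\ref{sec:triposes} applies them to
$\infty$-triposes. The proofs are in the appendices.

\section{Universe Hierarchies and Their Dependent Products}\label{sec:universes}
The metatheory is classical, and each $\infty$-category is small relative to a
suitable Grothendieck universe. We write $(-)\core$ for the maximal subgroupoid.
A map $u:\widetilde U\to U$ in a finitely complete $\infty$-category $\E$ is
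\emph{univalent} if pullback gives a fully faithful map of spaces
$\Map(S,U)\to(\E_{/S})\core$ for every $S$~\cite{GK}.

\subsection{Existence of Dependent Products}
\begin{definition}[Universe hierarchy]\label{def:hierarchy}
A universe hierarchy on a finitely complete $\infty$-category consists of a
directed set $\mathcal I$, an element $\prop\in\mathcal I$, and univalent maps
$u_i:\widetilde U_i\to U_i$ for $i\in\mathcal I$. The classes $\M_i$ of
pullbacks of $u_i$ must satisfy the following conditions.
\begin{enumerate}
\item[(U1)] $\M_i\subseteq\M_k$ for $i\le k$, and every map lies in some $\M_i$.
\item[(U2)] Each $\M_i$ contains the identities and is closed under composition
and relative diagonals.
\item[(U3)] $\M_\prop$ is the class of all monomorphisms.
\end{enumerate}
\end{definition}

\begin{theorem}[Dependent products from universes]\label{thm:main}
Every finitely complete $\infty$-category with a universe hierarchy is locally
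cartesian closed. It is also idempotent complete and has a pullback-stable
natural-number object.
\end{theorem}

Directedness is no restriction: if $u$ and $u'$ both classify the identities,
then both are pullbacks of $u\times u'$. Thus local cartesian closure follows
from the finite limits and the classifiers in Shulman's
definition~\cite{ShulmanDef}. The proof uses (U3) throughout, and we make no
claim about hierarchies without a subobject classifier.

The proof encodes a section by types, equivalences, and propositions. Products
of identity families can be read off from equivalences between total spaces.
The square of a loop type has the automorphism
$(\alpha,\beta)\mapsto(\beta,\alpha\beta)$, whose type of fixed points is
contractible. A section of a family of such squares is therefore visible in the
fixed points of one automorphism of the total space, and this gives codes for
equalizers of such sections. A section of an arbitrary family, once known over
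a cover, is the limit of a tower of these equalizers. The tower is indexed by
the internal natural numbers, so a single object codes all of it. This replaces
the induction on truncation height.

\subsection{Preservation of Dependent Products}
\begin{theorem}[Automatic preservation]\label{thm:preservation}
Let $\E$ and $\D$ be finitely complete, with universe hierarchies on the same
pointed index set. If $F:\E\to\D$ preserves finite limits and
$Fu_i^{\E}\simeq u_i^{\D}$ for all $i$, then $F$ preserves dependent products.
If $\E$ and $\D$ are regular, then $F$ is also regular.
\end{theorem}

\section{Extended \texorpdfstring{$\infty$}{Infinity}-Triposes: Construction and Universal Property}
\label{sec:triposes}
We recall the results that we use. An $\infty$-category is regular if it has
finite limits and pullback-stable realizations of \v{C}ech nerves. It is exact
if, moreover, every groupoid object is effective. Covers are effective
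epimorphisms, and regular functors preserve finite limits and covers.
For regular $\C$, let $\Sh(\C)$ be the $\infty$-topos of sheaves for the regular
topology. The closure $\Ex(\C)$ of $\C\subseteq\Sh(\C)$ under groupoid
realizations is closed under finite limits and is exact. Restriction gives
\begin{equation}\label{eq:exact}
 \Fun_{\mathrm{reg}}(\Ex(\C),\D)\simeq\Fun_{\mathrm{reg}}(\C,\D)
 \qquad\text{for exact }\D,
\end{equation}
and $\Ex(\C)\simeq\C$ when $\C$ is exact~\cite{Stefanich}. Every object of
$\Ex(\C)$ is covered by an object of $\C$. As in~\cite{MarTripos}, a sheaf is
called \emph{presented} if it lies in $\Ex(\C)$.

A regular type doctrine $\PP$ in the sense of~\cite{MarTripos} has a regular
category of closed types $\C_\PP=\PP(1)$ and a finite-limit-preserving functor
$\delta_\PP$ from its base to $\C_\PP$, with
$\PP(X)\simeq(\C_\PP)_{/\delta_\PP X}$. A regular doctrine map $\PP\to\QQ$
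amounts to a finite-limit-preserving base functor $v$, a regular functor
$F:\C_\PP\to\C_\QQ$, and an equivalence
$\theta:F\delta_\PP\simeq\delta_\QQ v$~\cite[Appendix~A.2]{MarTripos}.
The codomain doctrine $\Cod(\D)$ has $\delta=\id_\D$.

\subsection{Weak Universes and Presented Equivalences}
For a family $p:P\to V$, let $\Loc(p)$ be the class of maps that become
pullbacks of $p$ over a cover of their codomain. Let $\Eq(p)\to V\times V$ be
the sheaf of equivalences between the two pullbacks of $p$.

\begin{definition}[Extended $\infty$-tripos]\label{def:tripos}
A weak hierarchy on a regular $\infty$-category $\C$ consists of a pointed
directed set $(\mathcal I,\prop)$ and maps $p_i:P_i\to V_i$ in $\Ex(\C)$, with
$V_i\in\C$, such that the classes $\M_i=\Loc(p_i)$ satisfy (U1)--(U3).
An extended $\infty$-tripos is a regular type doctrine $\PP$ with a weak
hierarchy on $\C_\PP$ for which every $\Eq(p_i)$ is presented.
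\end{definition}

Condition (U2) comprises three of the five closure conditions
of~\cite{MarTripos}. A \emph{weak section family} for $Z\to Y\to X$ is a map
$W\to X$ with an evaluation $W\times_XY\to Z$ over $Y$, through which every
parametrized section factors after a cover of its parameter. Coherent fullness
asks for such a family with $W\in\C$ whenever $X\in\C$ and $Z\to Y$ is a
truncated map of $\Ex(\C)$.

\begin{theorem}[$\infty$-tripos-to-topos construction]\label{thm:construction}
For a regular $\infty$-category $\C$ with a weak hierarchy, the following are
equivalent:
\begin{enumerate}
\item every $\Eq(p_i)$ is presented;
\item the classes $\Loc(p_i)$ are those of a universe hierarchy on $\Ex(\C)$;
\item $\Ex(\C)$ is locally cartesian closed.
\end{enumerate}
They imply that every composable pair in $\Ex(\C)$ has a weak section family
with $W\in\C$. In particular, they imply coherent fullness.
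\end{theorem}

Put $\TT\PP=\Ex(\C_\PP)$. Call the hierarchy \emph{closed} if each level is also
closed under image inclusions and dependent products. In that case $\TT\PP$ is
an exact elementary $\infty$-topos in the sense of~\cite{AP}. Maruyama's
$\infty$-triposes have locally cartesian closed completions, so they are exactly
the extended $\infty$-triposes with closed hierarchy and truncated generic
families.

Closedness is a size condition and is not automatic. Put
$\kappa_n=\beth_n^{+}$, and let $\mathcal S'$ consist of the spaces that are
$\kappa_n$-small for some $n<\omega$. The maps with $\kappa_n$-small fibres,
together with the monomorphisms, form a universe hierarchy on $\mathcal S'$.
The $\kappa_n$-small level is not closed under products, since it does not
contain $2^{\beth_n}$.

\begin{proposition}[Failure of reconstruction from codes at infinite height]
\label{prop:counterexample}
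There is an exact $\infty$-category with a weak hierarchy in which every
composable pair has a weak section family, but which is not cartesian closed.
\end{proposition}

\subsection{Logical Morphisms and the Adjunction}
Fix $(\mathcal I,\prop)$. By~\eqref{eq:exact}, a regular doctrine map
$\PP\to\QQ$ induces a regular functor $\widehat F:\TT\PP\to\TT\QQ$.

\begin{definition}[Logical morphism]\label{def:logical}
A regular doctrine map between extended $\infty$-triposes is logical if, for
every $i$, the comparison $\widehat F\Eq(p_i)\to\Eq(\widehat Fp_i)$ is an
equivalence and $\Loc(\widehat Fp_i)=\M_i^{\QQ}$.
\end{definition}

Let $\Trip$ consist of extended $\infty$-triposes and logical morphisms.
Let $\ETop$ consist of exact $\infty$-categories with universe hierarchies and
the functors preserving finite limits and each $u_i$. By
Theorems~\ref{thm:main} and~\ref{thm:preservation}, these categories are locally
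cartesian closed, and these functors are regular and preserve dependent
products.

\begin{theorem}[Logical adjunction]\label{thm:adjunction}
There is an adjunction
\[
 \TT:\Trip\rightleftarrows\ETop:\Cod
\]
with fully faithful right adjoint. Its restriction to the full subcategories
with closed hierarchies and truncated levels is the fundamental adjunction
of~\cite{MarTripos}.
\end{theorem}

\appendix
\section*{Overview of the Appendices}
\begin{itemize}
\item \textit{Logic, recursion, and idempotents.}
Appendix~\ref{app:logic} constructs products of propositions, sets, and identity
families. It also constructs the natural numbers and splits idempotents.
\item \textit{Dependent products (Section~\ref{sec:universes}).}
Appendix~\ref{app:products} codes equalizers and towers, proves that the
existence of products descends along surjections, and deduces
Theorems~\ref{thm:main} and~\ref{thm:preservation}.
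\item \textit{Triposes (Section~\ref{sec:triposes}).}
Appendix~\ref{app:triposes} proves the construction theorem, the counterexample,
and the adjunction.
\end{itemize}

\section{Logic, Recursion, and Idempotents}\label{app:logic}
In Appendices~\ref{app:logic} and~\ref{app:products}, $\E$ is finitely complete
and has a universe hierarchy. We embed it in its presheaf $\infty$-topos
$\widehat\E$ and reason in the homotopy type theory of
$\widehat\E$~\cite{HoTT,ShulmanUniv}. The symbols $\prod$, $\to$, and $\simeq$
always denote the operations of $\widehat\E$. A set is a $0$-type. We write
$\Omega X$ for the loop type of a pointed type, and put
\[
 \Fix(\tau)=\sum_{x:X}(\tau x=x)\quad\text{for }\tau:X\to X,
 \qquad LX=\Fix(\id_X).
\]

\subsection{Small and Dominated Types}
A family is \emph{small} if its restriction to every representable context is
representable. By the Yoneda lemma, $\E$ is locally cartesian closed if products
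of small families over small types are small. When proving smallness we may
assume that the data are given over a representable context. Extending such a
context by a small type gives another one.

A \emph{level} is an object $U=U_i$ with $i\ge\prop$. By univalence it is a
subtype of a sufficiently large universe of $\widehat\E$. We write $A\in U$ for
the proposition $\sum_{C:U}(C\simeq A)$. Each level is small, contains all small
propositions, and is closed under sums and identity types. Over a representable
context, any finitely many small families lie in a common level. The small set
$\Prop=U_\prop$ is the type of small propositions. For small $A$ and $B$, the
type $A\simeq B$ is an identity type of a level, so it is small. Hence so are
$A\in U$ and $\isContr(A)\simeq(A\simeq1)$.

A family is \emph{dominated} if its restriction to every representable context
is a retract of a small family. Dominated types are closed under identity types.
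They are closed under sums, because a sum over a retract of $X$ is a retract of
the corresponding sum over $X$.

\begin{lemma}\label{lem:free-loops}
If $R$ is dominated, then $LR$ and $\isContr(R)$ are small. In particular,
dominated sets and propositions are small.
\end{lemma}
\begin{proof}
Let $i:R\to X$ and $r:X\to R$ satisfy $ri=\id$, with $X$ small. Both $\Fix(ir)$
and $\Fix(ri)$ are equivalent to $\sum_{x,\rho}(rx=\rho)\times(i\rho=x)$.
Thus $LR\simeq\Fix(ir)$ is small. Since $R$ is a retract of $LR$, one is
contractible exactly when the other is. For a set, $LR\simeq R$.
\qed\end{proof}

\subsection{Products of Propositions, Sets, and Identity Families}
\begin{lemma}[Basic products]\label{lem:basic}
Let $A$ be small.
\begin{enumerate}
\item[(a)] For $\varphi:A\to\Prop$, the product $\prod_a\varphi(a)$ is small.
The same holds for dominated $A$.
\item[(b)] The product over $A$ of a family of small sets is small.
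\item[(c)] If $A$ is a set and $U$ is a level, then $U^A$ is small.
\item[(d)] If $x,y$ are sections of a dominated family over $A$, then
$\prod_a(x_a=y_a)$ is dominated.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $p,q:\Prop$, the implication $p\to q$ is equivalent to
$p\times q\simeq p$, so it is small. Put
$K(a)=\sum_{q:\Prop}(\varphi(a)\to q)$ and $T=\sum_aK(a)\times K(a)$, and let
$\sigma:T\simeq T$ exchange the two factors. If $\prod_a\varphi(a)$ holds, each
$K(a)$ is contractible, so $\sigma=\id$. Conversely, evaluating a path
$\sigma=\id$ at $(a,\top,\varphi(a))$ gives $\varphi(a)=\top$. The proposition
$\prod_a\varphi(a)$ is thus a retract of the small type $\sigma=\id$, and
Lemma~\ref{lem:free-loops} applies. Quantification over a retract of $A$ can be
replaced by quantification over $A$.

(b) For $q:\Prop$, put $j_qp=((p\to q)\to q)$ and
$H_q=\{b:\Prop\mid j_qb\to b\}$. This is a Boolean algebra whose top, meet, and
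implication are those of $\Prop$. Hence $b\mapsto(b\leftrightarrow c)$ is an
involution of $H_q$ for each $c:H_q$. Let $T=A\times\sum_qH_q$. Send
$\varphi:A\to\Prop$ to the automorphism
\[
 (a,q,b)\longmapsto\bigl(a,q,\,b\leftrightarrow j_q\varphi(a)\bigr)
\]
of $T$, and send $e:T\simeq T$ to the predicate
$a\mapsto\prod_q\pr_3e(a,q,\top)$. The composite is the identity, because
$\prod_qj_qp$ is equivalent to $p$. So $\Prop^A$ is a dominated set, hence small.
For small sets $B(a)$, taking graphs identifies $\prod_aB(a)$ with the type of
predicates $\psi$ on $\sum_aB(a)$ satisfying
$\prod_a\isContr(\sum_b\psi(a,b))$. This type is small.

(c) If $A\in U$, taking total spaces gives $U^A\simeq\sum_{P:U}(P\to A)$, which
is small by (b). In general, choose a level $U'\supseteq U$ containing $A$.
Then $U^A$ is the subtype of those $B:A\to U'$ with $\prod_a(B(a)\in U)$.

(d) Passing to a retract, we may assume that the family is small. Put
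$T=\sum_a(x_a=x_a)$ and $T'=\sum_a(x_a=y_a)$. For $e:T\simeq T'$, define
$v_e:A\to A$ by $v_e(a)=\pr_1e(a,\refl)$, and let
\[
 J=\sum_{e:T\simeq T'}(v_e=\id_A).
\]
The proposition $\isEquiv(v_e)$ is small by (a), and $v_e=\id_A$ is the sum over
this proposition of an identity type of $A\simeq A$. So $J$ is small. An element
$(e,h)$ of $J$ gives a section of $x_a=y_a$ by transporting $\pr_2e(a,\refl)$
along $h(a)$. Every section $\gamma$ is recovered in this way from
$e(a,\ell)=(a,\ell\cdot\gamma_a)$ and $h=\refl$. This exhibits the product as a
retract of $J$.
\qed\end{proof}

For dominated $A$, put $\exists A=\prod_{p:\Prop}((A\to p)\to p)$, and define
$\bot$ and $\vee$ by the analogous formulas. These are small propositions. They
differ from the connectives of $\widehat\E$, and \emph{we eliminate them only
into small propositions}. We call $A$ \emph{locally inhabited} if $\exists A$
holds, and a map \emph{surjective} if its fibres are locally inhabited. By
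Lemma~\ref{lem:basic}(b), the $0$-truncated objects of each slice of $\E$ form an
elementary topos. These connectives give its internal logic.

\begin{lemma}[Membership]\label{lem:membership}
Let $T$ be dominated and suppose that the proposition $T\in U$ is small.
If $T\to(T\in U)$, then $T\in U$.
\end{lemma}
\begin{proof}
Elimination gives $\exists T\to(T\in U)$. Now $T\simeq\sum_{w:\exists T}T$, and
$U$ contains $\exists T$ and is closed under sums.
\qed\end{proof}

\begin{lemma}[Definition by cases]\label{lem:cases}
Let $B$ be dominated. If $\bot$ holds, then $B$ is contractible. If
$p,q:\Prop$ satisfy $p\vee q$ and $p\times q\to\bot$, then
$B\to B^p\times B^q$ is an equivalence.
\end{lemma}
\begin{proof}
The first claim holds because $\isContr(B)$ is small. For the second, the fibre
over $(b_0,b_1)$ is
\[
 \sum_{b:B}\Bigl(\prod_{w:p}(b=b_0w)\Bigr)\times\Bigl(\prod_{w:q}(b=b_1w)\Bigr).
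\]
It is dominated by Lemma~\ref{lem:basic}(d), so its contractibility is a small
proposition. By symmetry we may therefore assume $p$. Then $q$ implies $\bot$,
so the second factor is contractible, and what remains is a based path space.
\qed\end{proof}

\subsection{Natural Numbers}
\begin{lemma}\label{lem:peano}
The topos of $0$-truncated objects of $\E$ has a natural-number object $N$.
\end{lemma}
\begin{proof}
Choose a level $U$ containing the coproduct $2=1+1$ of this topos. Let
$U_{\mathrm{set}}$ be the subtype of sets in $U$, which is small by
Lemma~\ref{lem:basic}(a). For $A:U_{\mathrm{set}}$, form $A+1$ in the topos of
sets over $U_{\mathrm{set}}$. The fibres of $A+1\to2$ over the two points lie in
$U$. Membership is a small proposition, so all fibres lie in $U$, and hence
$A+1\in U$.

Define $[A]:U_{\mathrm{set}}\to\Prop$ by $[A](B)=\exists(A\simeq B)$, and let $V$
be the set of predicates $\varphi$ with $\exists\sum_A([A]=\varphi)$. The
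relation consisting of the pairs $([A],[A+1])$ is total and single-valued, so it
defines $s:V\to V$. In any topos, $A+1\simeq B+1$ implies $A\simeq B$: compose
with the transposition of the two complemented points. Thus $s$ is injective.
Its image is disjoint from $[\bot]$. The least subobject of $V$ containing
$[\bot]$ and closed under $s$ satisfies the Peano axioms, so it is a
natural-number object~\cite[\S D5.1]{Johnstone}.
\qed\end{proof}

We may now use ordinary arithmetic in $N$, and induction for predicates
$N\to\Prop$. Recursion into higher types requires an argument.

\begin{lemma}[Recursion]\label{lem:recursion}
Let $B$ be a small family over $N$, with $b_0:B(0)$ and
$\sigma_n:B(n)\to B(n+1)$. The type of solutions
\[
 \sum_{b:\prod_nB(n)}(b(0)=b_0)\times\prod_n\bigl(b(n+1)=\sigma_nb(n)\bigr)
\]
is contractible.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cases}, every small family $B$ satisfies
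\begin{equation}\label{eq:segments}
 \prod_{j<0}B(j)\simeq1,\qquad
 \prod_{j<k+1}B(j)\simeq\Bigl(\prod_{j<k}B(j)\Bigr)\times B(k).
\end{equation}
Call $B$ \emph{good} if $k\mapsto\prod_{j<k}B(j)$ is a dominated family.

\emph{Good families have solutions.}
Let $S_k$ be the type of solutions on $\{0,\dots,k\}$. It is dominated by
goodness and Lemma~\ref{lem:basic}(d). By~\eqref{eq:segments}, $S_0$ is
contractible and the fibres of $S_{k+1}\to S_k$ are based path spaces. Induction
on the small predicate $\isContr(S_k)$ shows that every $S_k$ is contractible.
The centre $\beta_{k+1}$ restricts to the centre $\beta_k$, so
$b(k)=\beta_k(k)$ is a solution.

\emph{Every small family is good.}
Let $B$ take values in $U$. The constant family $U$ is good by
Lemma~\ref{lem:basic}(c). Hence there is $A:N\to U$ with $A_0\simeq1$ and
$A_{k+1}\simeq A_k\times B(k)$. For fixed $j$, the family
\[
 m\longmapsto\sum_{C:U}\bigl(A_{j+1+m}\simeq B(j)\times C\bigr)
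\]
is good by Lemma~\ref{lem:basic}(c,d). Take a solution that starts with
$A_{j+1}\simeq B(j)\times A_j$ and multiplies both sides by $B(j+1+m)$ at step
$m$. Its first components define maps $\pi_k:A_k\to\prod_{j<k}B(j)$.
Under~\eqref{eq:segments}, the computation paths identify $\pi_{k+1}$ with
$\pi_k\times\id$.

Given $b:\prod_{j<k}B(j)$ and $m\le k$, let $\Phi_m$ be the fibre of $\pi_m$
over the restriction of $b$. It is dominated by Lemma~\ref{lem:basic}(d).
Moreover $\Phi_0\simeq1$, and $\Phi_{m+1}\simeq\Phi_m$ for $m<k$. Induction on
the small predicate $(m\le k)\to\isContr(\Phi_m)$ shows that $\Phi_k$ is
contractible. So $\pi_k$ is an equivalence, and $B$ is good.

\emph{Uniqueness.}
Over a representable context $S$, consider the finitely complete
$\infty$-category of objects of $\E_{/S}$ with a point and an endomorphism.
We have shown that every map to $N$ in this category has a section. Apply this
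to pullbacks of the maps $X^{\Delta^n}\to X^{\partial\Delta^n}$ for $n\ge0$.
It follows that every mapping space out of $N$ is contractible, so $N$ is
initial. The space of solutions over $S$ is the space of sections of
$\sum_nB(n)\to N$ in this category, so it is contractible.
\qed\end{proof}

Data given on a segment $\{0,\dots,l\}$ extend to $N$ by
Lemma~\ref{lem:cases}, using the unit type beyond $l$. We may therefore also use
recursion on segments, in either direction.

\subsection{Splitting Idempotents}
\begin{proposition}\label{prop:retracts}
Every dominated type is small.
\end{proposition}
\begin{proof}
\emph{Loop types.}
Let $R$ be dominated, $\rho:R$, and $G=(\rho=\rho)$. The type $G^N$ is dominated
by Lemma~\ref{lem:basic}(d), so $K=L(G^N)$ is small. Since $G^N$ is a loop type,
translation gives $K\simeq G^N\times\Omega(G^N)$. Lemma~\ref{lem:cases} gives
$G\times G^N\simeq G^N$. Thus $G\times K\simeq K$ is small, and so is the fibre
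$G$ of $G\times K\to K$ over the base point.

\emph{Identity types.}
Let $T=(\rho=\rho')$, and choose a level $U$ containing $G$. The proposition
$T\in U$ is
\[
 \sum_{C:U}\ \sum_{v:C\to T}\ \prod_{t:T}\isContr(\fib_v(t)).
\]
It is dominated by Lemma~\ref{lem:basic}(a,d), hence small. An element of $T$
gives $T\simeq G$, so $T\in U$ by Lemma~\ref{lem:membership}.

\emph{General case.}
Let $i:R\to X$ be a section of $r:X\to R$, with $X$ small. The fibres of a
section of $r$ are identity types in the fibres of $r$. The latter are dominated,
so the fibres of $i$ are small. Hence $R\simeq\sum_x\fib_i(x)$ is small.
\qed\end{proof}

\section{Construction and Preservation of Dependent Products}\label{app:products}
We now know that the following products are small: products of small sets and of
identity families over any small type, and products of levels over small sets.
Types of equivalences between small types count as identity families. Since
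products distribute over sums, a product of an iterated sum is small whenever
the products of its successive components are. We use these facts without
further mention. By Proposition~\ref{prop:retracts}, a type is small once it is
a retract of a small type of \emph{codes}.

\subsection{Rigid Types and Codes for Equalizers}
A \emph{rigid} type is a type $F$ equipped with an element of
\[
 \Rig(F)=\prod_{u:F}\ \sum_{\tau:F\simeq F}(\tau u=u)\times\isContr(\Fix\tau).
\]
For a small family $F$ over a small type $X$, the type $\prod_x\Rig(F(x))$ is
small.

\begin{lemma}\label{lem:squares}
For points $b,b'$ of any type, $(b=b')\times(b=b')$ is rigid.
\end{lemma}
\begin{proof}
Put $G=(b=b)$. Given a point $u$, translation identifies the type with
$G\times G$ and $u$ with $(\refl,\refl)$. The automorphism
$\tau(\alpha,\beta)=(\beta,\alpha\beta)$ fixes this point, and
\[
 \Fix\tau\simeq\sum_{\alpha,\beta}(\beta=\alpha)\times(\alpha\beta=\beta)
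 \simeq\sum_\alpha(\alpha\alpha=\alpha)\simeq\sum_\alpha(\alpha=\refl)
\]
is contractible.
\qed\end{proof}

\begin{lemma}[Codes for equalizers]\label{lem:step}
Fix a level $U$. For small $V,X$ there is a small type $\Step(V,X)$ with an
evaluation $c\mapsto\bar c$ into $V\to X$, with the following properties.
\begin{enumerate}
\item Products of such types over small sets are small.
\item Given $X\in U$, a family $F:X\to U$ of rigid types, and sections $s,s'$ of
$F$, one can construct a code whose evaluation is the projection
$\sum_x(sx=s'x)\to X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_0X$ be the subtype of those $(x,\ell):LX$ with $\exists(\ell=\refl)$.
For $P:U$, put
\[
 \Sec(X,P)=\sum_{\tau:P\simeq P}\ \sum_{\varphi:\Fix\tau\to\Prop}
 \Bigl(L_0X\simeq\sum_{w:\Fix\tau}\varphi(w)\Bigr).
\]
An element $d$ determines the composite
$\bar d:X\to L_0X\to\Fix\tau\to P$, whose first map is $x\mapsto(x,\refl)$.
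Define
\[
 \Step(V,X)=\sum_{P:U}\ \sum_{d,d':\Sec(X,P)}
 \Bigl(V\simeq\sum_{x,x':X}(\bar dx=\bar d'x')\Bigr),
\]
and evaluate a code by projecting to $x$. Each component is a level, a small
set, or a type of equivalences. This proves smallness and~(1).

For (2), take $P=\sum_xF(x)$. Rigidity at $sx$ gives automorphisms $\tau_x$ of
$F(x)$, which assemble to $\tau:P\simeq P$. The fibre of the projection
$\Fix\tau\to LX$ over $(x,\ell)$ is $\sum_{u:F(x)}(\ell_*\tau_xu=u)$. For
$\ell=\refl$ it is contractible, with centre lying over $sx$. Contractibility is
a small proposition, so all fibres over $L_0X$ are contractible. Let $\varphi$
define the preimage of $L_0X$, and take the inverse of its projection to $L_0X$.
This gives $d$ with $\bar dx=(x,sx)$. Construct $d'$ from $s'$ in the same way.
Finally,
\[
 \sum_{x,x'}\bigl((x,sx)=(x',s'x')\bigr)\simeq\sum_x(sx=s'x)
\]
over $X$, by contracting $x'$ together with the path $x=x'$.
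\qed\end{proof}

The type $\Step(V,X)$ depends only on $V$, $X$, and the level. The maps in a
tower can therefore be coded independently of one another.

\subsection{Limits of Towers}
For a tower $t_k:X_{k+1}\to X_k$ indexed by $N$, put
$\lim X=\sum_{x:\prod_kX_k}\prod_k(t_kx_{k+1}=x_k)$.

\begin{lemma}\label{lem:tower}
If $X$ is a small family over $N$ and the fibres of the maps $t_k$ are rigid,
then $\lim X$ is small.
\end{lemma}
\begin{proof}
Let $U$ contain the family $X$. For $l:N$ and small $T$, put
\[
 \Ch_l(T)=\sum_{C:\{0,\dots,l\}\to U}
 \isContr(C_l)\times(C_0\simeq T)\times\prod_{j<l}\Step(C_{j+1},C_j).
\]
Such a chain determines a point of $T$: start from the centre of $C_l$ and apply
the evaluated maps by downward recursion.

For $z:X_l$, define $z|_j:X_j$ by $z|_l=z$ and $z|_j=t_j(z|_{j+1})$. The type
\[
 D=\sum_{x_0:X_0}\ \prod_{l:N}\Ch_l\Bigl(\sum_{z:X_l}(z|_0=x_0)\Bigr)
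\]
is small by Lemma~\ref{lem:step}(1). Taking the point determined by each chain
gives an evaluation $d\mapsto\bar d$ from $D$ to $\prod_lX_l$.

We lift the projection $\lim X\to\prod_lX_l$ through this evaluation. Let
$(x,\xi):\lim X$, fix $l$, and put $C_j=\sum_{z:X_l}(z|_j=x_j)$. Then $C_l$ is
contractible with centre over $x_l$. For $j<l$, consider
\[
 C_j\longrightarrow\fib_{t_j}(x_j),\qquad(z,\gamma)\longmapsto(z|_{j+1},\gamma).
\]
Its fibre over $(x_{j+1},\xi_j)$ consists of $z$, $\gamma$, a path
$\delta:z|_{j+1}=x_{j+1}$, and a path $\gamma=t_j(\delta)\cdot\xi_j$. Contracting
$\gamma$ with the last path identifies this fibre with $C_{j+1}$ over $X_l$.
Thus $C_{j+1}\to C_j$ is the equalizer of two maps into the rigid type
$\fib_{t_j}(x_j)$, and Lemma~\ref{lem:step}(2) gives it a code. All these maps
lie over $X_l$. By recursion in the relevant identity types, the point
determined by the resulting chain lies over $x_l$.

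This lift exhibits $\lim X$ as a retract of the small type
$\sum_{d:D}\prod_k(t_k\bar d_{k+1}=\bar d_k)$.
\qed\end{proof}

Next we resolve a point by a tower. Let $A'$ be small and put $A=A'\times2$.
For a pointed small type $(X,x_0)$, define
\[
 RX=\sum_{x:X}(x=x_0)^A,
\]
pointed by $x_0$ and the constant family $\refl$. It is small, and it is the
fibre of the constant-function map $X\to X^A$.

\begin{lemma}[Resolution of a point]\label{lem:resolution}
Over a representable context, let $Z$ be a pointed small type. There is a small
family of pointed types $(E_k)_{k:N}$ with $E_0\simeq RZ$ and
$E_{k+1}\simeq RE_k$. It has the following properties.
\begin{enumerate}
\item The types $E_k^A$ are small and rigid, and the projection
$E_{k+1}\to E_k$ is the equalizer of two maps $E_k\to E_k^A$.
\item The fibres of these projections are rigid.
\item If $A'$ is locally inhabited, then $\lim E$ is contractible.
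\end{enumerate}
\end{lemma}
\begin{proof}
To iterate $R$ by Lemma~\ref{lem:recursion}, we need a small type of pointed
types that is closed under $R$. Iterated loop types $\Omega^nX$, for $n:N$, are
defined by recursion within any level containing $X$. Choose a level $U$
containing $A$ and $Z$. Then choose a level $U'\supseteq U$ containing the small
family $(\Omega^{n+1}Z)^B$, indexed by $n:N$ and $B:U$. Let $\mathcal K$ be the
small type of pointed $X$ in $U'$ such that
\[
 (\Omega^{n+1}X)^B\in U'\qquad\text{for all }n:N\text{ and }B:U.
\]
It contains $Z$. Let $X$ lie in $\mathcal K$. An element of $(x=x_0)^A$
identifies this type with $(\Omega X)^A$, so $(x=x_0)^A\in U'$ by
Lemma~\ref{lem:membership}. Hence $RX\in U'$.
Since loops commute with fibres and products, $\Omega RY\simeq R\Omega Y$ for
every pointed $Y$. Uniqueness of recursion gives
$\Omega^nRX\simeq R\Omega^nX$. Therefore $(\Omega^{n+1}RX)^B$ is a fibre of a map
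\[
 (\Omega^{n+1}X)^B\longrightarrow(\Omega^{n+1}X)^{A\times B},
\]
and lies in $U'$. So $R$ maps $\mathcal K$ to itself, and recursion defines $E$.

(1) For $a:A$, contracting $x$ together with the path at $a$ gives
\[
 RX\simeq\sum_{\gamma:(\Omega X)^A}(\gamma(a)=\refl).
\]
The right side is the loop type of the type of pointed maps $(A,a)\to X$.
Take $a=(a',0)$ and form the product over $a':A'$. This shows that $(RX)^{A'}$
is a loop type. It is also small, because both components on the right are built
from identity families. By Lemma~\ref{lem:cases}, $(RX)^A$ is its square, which
is rigid by Lemma~\ref{lem:squares}. Every $E_k$ has the form $RX$. Finally,
$RE_k$ is the equalizer of the map sending $x$ to the constant function at $x$
and the map sending $x$ to the constant function at the base point $e_k$.

(2) The fibre $(x=e_k)^A$ is the square of $(x=e_k)^{A'}$, which is an identity
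type of $E_k^{A'}$.

(3) By (2) and Lemma~\ref{lem:tower}, $\lim E$ is small. To prove it
contractible we may therefore assume an element $a:A$. Evaluation at $a$
identifies each projection $E_{k+1}\to E_k$ with the constant map at $e_k$,
uniformly in $k$. Thus $\lim E\simeq\prod_k\sum_{x:E_k}(e_k=x)\simeq1$.
\qed\end{proof}

\subsection{Descent along Surjections}
\begin{proposition}\label{prop:descent}
Let $p:A\to Y$ be a surjective map of small types, and let $Z$ be a small family
over $Y$. If $\prod_aZ(pa)$ is small, then so is $\prod_yZ(y)$.
\end{proposition}
\begin{proof}
Replacing $A$ by $A\times2$ squares the first product, so we may assume that the
fibres of $p$ have the form $A_y=A'_y\times2$. It suffices to show that the
fibres of restriction are small. The fibre over $g:\prod_aZ(pa)$ is
$\prod_yE(y)$, where
\[
 E(y)=\sum_{z:Z(y)}\ \prod_{a:A_y}(z=ga).
\]
This is a small family.

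In the representable context of $y:Y$ and $e=(z,\gamma):E(y)$, apply
Lemma~\ref{lem:resolution} to $A'_y$ and $(Z(y),z)$. We obtain a pointed tower
$E_k(y,e)$. Composition with $\gamma$ gives a pointed equivalence
$E_0(y,e)\simeq(E(y),e)$. Choose a level $U$ containing $Y$ and the families
$E_k(y,e)$ and $E_k(y,e)^{A_y}$, and use it to define $\Step$.

Let $W$ be the type of the following data:
\begin{enumerate}
\item a family $T:N\to U$ and an equivalence $T_0\simeq\sum_yE(y)$;
\item codes $c_k:\Step(T_{k+1},T_k)$ for $k:N$;
\item rigid structures on the fibres of all the maps $\bar c_k$;
\item a proof that the composite $\lim T\to T_0\to Y$ is an equivalence.
\end{enumerate}
The first three components are small. Given them, $\lim T$ is small by
Lemma~\ref{lem:tower}, so the fourth is a small proposition. Thus $W$ is small.
Inverting the map in (4) gives a section of $\sum_yE(y)\to Y$. This defines an
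evaluation $W\to\prod_yE(y)$.

Given $f:\prod_yE(y)$, put $T_k=\sum_yE_k(y,fy)$. By
Lemma~\ref{lem:resolution}(1), the map $T_{k+1}\to T_k$ is the equalizer of two
sections of the rigid family $(y,x)\mapsto E_k(y,fy)^{A_y}$. So
Lemma~\ref{lem:step}(2) supplies $c_k$, and Lemma~\ref{lem:resolution}(2)
supplies the rigid structures. By Lemma~\ref{lem:recursion}, the constant tower
on $Y$ has limit $Y$. Hence the fibre of $\lim T\to Y$ over $y$ is
$\lim_kE_k(y,fy)$, which is contractible by Lemma~\ref{lem:resolution}(3).
We have constructed an element of $W$. The base points form an element of that
fibre lying over $fy$, so this element of $W$ evaluates to $f$. Thus
$\prod_yE(y)$ is a retract of $W$.
\qed\end{proof}

\subsection{Products over Sets and over Connected Types}
An arbitrary type need not be covered by a set. We therefore treat its set of
components and its individual components separately.

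\begin{lemma}\label{lem:sets}
The product of a small family over a small set is small.
\end{lemma}
\begin{proof}
We first code the points of a type $Z\in U$. For $G:U$, let $B_G$ be the subtype
of those $P:U$ with $\exists(P\simeq G)$. It is pointed by $G$. Choose a level
$U'\supseteq U$ containing all types $P\simeq Q$ with $P,Q:U$. A code for a point
of $Z$ consists of:
\begin{enumerate}
\item a type $G:U$ and a family $K:B_G\to U'$;
\item a predicate $S:Z\to\Prop$ and an equivalence
$\sum_{P:B_G}K(P)\simeq\sum_{z:Z}S(z)$;
\item an automorphism $\tau$ of $K(G)\times K(G)$ with $\Fix\tau$ contractible.
\end{enumerate}
The first coordinate of the fixed point is an element of $K(G)$, and the
equivalence in (2) sends it to a point of $Z$.

Given $z:Z$, put
\[
 G=(z=z),\qquad K(P)=\sum_{z':Z}\bigl(P\simeq(z=z')\bigr),\qquad
 S(z')=\exists\bigl((z=z')\simeq G\bigr).
\]
Univalence gives the equivalence in (2), and it sends $\kappa=(z,\id):K(G)$ to
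$z$. For $(z',e):K(G)$, contracting $z'$ together with $e(\refl)$ gives
\[
 K(G)\simeq\sum_{e:G\simeq G}(e(\refl)=\refl).
\]
This is the loop type at $(G,\refl)$ of the type of pointed types. By
Lemma~\ref{lem:squares}, $K(G)\times K(G)$ is rigid, and rigidity at
$(\kappa,\kappa)$ supplies (3). Hence $Z$ is a retract of its type of codes.

For a small family $(Z_i)$ over a small set $I$, it remains to show that the
product of the code types is small. The families $G:I\to U$ form a small type.
Given $G$, the families $K$ form the type of maps $\sum_iB_{G_i}\to U'$. The map
$i\mapsto(i,G_i)$ from $I$ to $\sum_iB_{G_i}$ is surjective and $(U')^I$ is
small, so this type is small by Proposition~\ref{prop:descent}. The remaining
components are products of sets and of types of equivalences.
\qed\end{proof}

Call $Y$ \emph{connected} if $\exists Y$ and $\prod_{y,y'}\exists(y=y')$ hold.

\begin{lemma}\label{lem:connected}
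The product of a small family over a small connected type is small.
\end{lemma}
\begin{proof}
Put $M=\prod_{y:Y}Z(y)$. Each point $y_0:1\to Y$ is surjective, so $M$ is small
in the context $y_0:Y$ by Proposition~\ref{prop:descent}. Hence there is a level
$U$ with $Y\to(M\in U)$. Since $\exists Y$ holds, it suffices to show that the
proposition $M\in U$ is small.

For $C:U$ and $e:\prod_{y:Y}(C\simeq M)$, define $\bar e:C\to M$ by
$\bar e(c)(y)=e_y(c)(y)$. Put
\[
 J=\sum_{C:U}\ \sum_{e:\prod_{y:Y}(C\simeq M)}\ \prod_{y:Y}\isEquiv(\bar e).
\]
Here $M$ occurs only in the scope of a variable $y:Y$, where it lies in $U$.
So $J$ is small. An equivalence $C\simeq M$ gives an element of $J$ with constant
$e$. Conversely, take an element of $J$ and $f:M$. The fibre
$\sum_c(\bar ec=f)$ is small, because identity types of $M$ are products of
identity families. It is contractible given any $y:Y$, and therefore
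contractible. So $\bar e$ is an equivalence and $M\in U$. Thus the proposition
$M\in U$ is a retract of $J$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $Z$ be a small family over a small type $Y$. Put $[y](y')=\exists(y=y')$,
and let $I$ be the small set of those $\varphi:Y\to\Prop$ for which
$Y_\varphi=\sum_y([y]=\varphi)$ is locally inhabited. Then
$Y\simeq\sum_{\varphi:I}Y_\varphi$, and each $Y_\varphi$ is connected. Hence
\[
 \prod_{y:Y}Z(y)\simeq\prod_{\varphi:I}\ \prod_{y:Y_\varphi}Z(y)
\]
is small by Lemmas~\ref{lem:connected} and~\ref{lem:sets}. So $\E$ is locally
cartesian closed. By Proposition~\ref{prop:retracts}, retracts of representable
presheaves are representable, which is idempotent completeness.
Lemma~\ref{lem:recursion} gives the natural-number object.
\qed\end{proof}

\subsection{Preservation}
\begin{proof}[of Theorem~\ref{thm:preservation}]
Both categories are locally cartesian closed by Theorem~\ref{thm:main}. For a
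product $M$ in $\E$, let $M'$ be the product of the image family in $\D$, and
let $c:FM\to M'$ be the comparison. We use two observations. First, the diagonal
of $c$ is the comparison for the product of the identity family between two
generic sections. Second, suppose that $F$ carries a code type for $M$, with its
evaluation, to the one given by the same formulas in $\D$. Then $c$ has a
section, because the evaluation in $\D$ has a section and factors through $c$.
Here we choose all levels large enough for both categories.

Since $F$ preserves finite limits and the universal families, it preserves
$\Prop$, types of equivalences, contractibility, and membership in a level. It
therefore preserves the type $\sigma=\id$ in Lemma~\ref{lem:basic}(a), and hence
products of propositions and $\exists$. It then preserves the code type $J$ in
Lemma~\ref{lem:basic}(d). So for an identity family both $c$ and its diagonal
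have sections. A diagonal always has a retraction, so this diagonal is an
equivalence. Then $c$ is a monomorphism with a section, hence an equivalence.
By the first observation, \emph{every} comparison $c$ is now a monomorphism.
It is therefore enough to preserve a code type and its evaluation.

The formulas in Lemma~\ref{lem:basic}(b,c) show that $F$ preserves products of
sets, and products of levels over sets. So $F$ is logical on $0$-truncated
objects. It preserves $N$, and by uniqueness it preserves solutions of
recursions. It follows that $F$ preserves $\Step$, $\Ch$, their products over
sets, their evaluations, and products of the types $\Rig$.

The comparison for the limit of a tower is a pullback of the comparison for the
product of its terms, so it is a monomorphism. For the towers of
Lemma~\ref{lem:tower} the code type is preserved, so their limits are preserved.
Hence $F$ preserves the type $W$ in Proposition~\ref{prop:descent} and its
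evaluation. In the situation of that proposition, $F$ therefore preserves the
product over $Y$ whenever it preserves the product over $A$. This gives
preservation of the codes in Lemma~\ref{lem:sets}, and so of all products over
sets. For connected $Y$, it shows that $c$ becomes an equivalence in the context
$y_0:FY$. Since $\isEquiv(c)$ is a small proposition and $\exists FY$ holds, $c$
is an equivalence. The decomposition in the proof of Theorem~\ref{thm:main}
gives the general case.

Finally, a map in a regular $\infty$-category is a cover exactly when it factors
through no proper subobject of its codomain. This says that its fibres are
locally inhabited, a condition that $F$ preserves.
\qed\end{proof}

\section{The Tripos-to-Topos Construction and the Adjunction}\label{app:triposes}
\subsection{Construction and Sharpness}
\begin{proof}[of Theorem~\ref{thm:construction}]
Put $\E=\Ex(\C)$.

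$(1)\Rightarrow(2)$. We use univalent completion as in~\cite{MarTripos}.
Classify $p_i$ by a map from $V_i$ to an object classifier $\mathcal U$ of
$\Sh(\C)$~\cite[\S6.1.6]{Lurie}, and take its image factorization
$V_i\onto U_i\into\mathcal U$. Let $u_i:\widetilde U_i\to U_i$ be the restricted
universal family. The kernel pair of $V_i\onto U_i$ is $\Eq(p_i)$, and that of
$P_i\onto\widetilde U_i$ is $P_i\times_{V_i}\Eq(p_i)$. Both \v{C}ech nerves
therefore lie in $\E$, and so do their realizations. The map $u_i$ is univalent
because $U_i\into\mathcal U$ is monic. Every pullback of $u_i$ lies in
$\Loc(p_i)$. Conversely, the classifying map of a member of $\Loc(p_i)$ factors
through $U_i$ over a cover, and hence globally. Conditions (U1)--(U3) hold by
hypothesis.

$(2)\Rightarrow(3)$ is Theorem~\ref{thm:main}.

$(3)\Rightarrow(1)$. In a locally cartesian closed $\infty$-category, fibrewise
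equivalences are represented by an object built from finite limits and dependent
products. Testing on objects of $\C$ identifies this object with the sheaf
$\Eq(p_i)$.

Under these conditions, any cover of a dependent product by an object of $\C$ is
a weak section family.
\qed\end{proof}

\begin{proof}[of Proposition~\ref{prop:counterexample}]
Let $\C\subseteq\mathcal S'$ consist of the spaces $X$ such that, for each base
point $x$, the group $\pi_k(X,x)$ is finite for all sufficiently large $k$.
The long exact homotopy sequence shows that $\C$ is closed under finite limits.
It is closed under realizations of groupoid objects $X_\bullet$, because each
loop space of the realization is a fibre of $X_1\to X_0\times X_0$. Thus $\C$ is
exact, and $\Ex(\C)\simeq\C$.

Choose one representative of each equivalence class of $\kappa_n$-small objects
of $\C$. There are at most $\beth_{n+1}$ classes. Let $p_n$ be the map from the
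disjoint union of the representatives to their index set, and let $p_\prop$ be
$1\to\{0,1\}$. Every object of $\C$ is covered by a set in $\C$, so $\Loc(p_n)$
consists of the maps of $\C$ with $\kappa_n$-small fibres. These classes and the
monomorphisms satisfy (U1)--(U3).

The dependent product of a composable pair in $\C$, computed in spaces, lies in
$\mathcal S'$. A set containing one point from each of its components lies in
$\C$, and is a weak section family.

Finally, $Z=\prod_{k\ge1}K(\mathbb Z/2,k)$ and the discrete space $\mathbb N$
lie in $\C$. Mapping out of the point shows that an exponential in $\C$ would be
the space $Z^{\mathbb N}$. All its homotopy groups in positive degrees are
infinite, so it does not lie in $\C$.
\qed\end{proof}

\subsection{The Logical Adjunction}
\begin{lemma}\label{lem:logical}
Let $\PP$ be an extended $\infty$-tripos, $\D\in\ETop$, and $G:\TT\PP\to\D$
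regular. Then $Gu_i\simeq u_i^{\D}$ if and only if
$G\Eq(p_i)\to\Eq(Gp_i)$ is an equivalence and $\Loc(Gp_i)=\M_i^{\D}$.
\end{lemma}
\begin{proof}
The family $Gp_i$ is the pullback of $Gu_i$ along the cover $GV_i\onto GU_i$,
whose kernel pair is $G\Eq(p_i)$. The stated comparison is thus the pullback of
the canonical map $GU_i\to\Eq(Gu_i)$ along
$GV_i\times GV_i\onto GU_i\times GU_i$. Pullback along a cover is conservative,
so the comparison is an equivalence exactly when $Gu_i$ is univalent. In that
case $GU_i$ is a subobject of an object classifier of $\Sh(\D)$. As in the proof
of Theorem~\ref{thm:construction}, the pullbacks of $Gu_i$ then form the class
$\Loc(Gp_i)$. Two univalent maps are equivalent exactly when they have the same
class of pullbacks, since their bases represent the corresponding presheaves of
families.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:adjunction}]
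Theorem~\ref{thm:construction} places $\TT\PP$ in $\ETop$. By
Lemma~\ref{lem:logical}, a doctrine map is logical exactly when its extension is
a morphism of $\ETop$. So logical maps compose, and $\TT$ is a functor. For
$\D\in\ETop$, the doctrine $\Cod(\D)$ with $p_i=u_i$ is an extended
$\infty$-tripos, because $\Eq(u_i)\simeq U_i$. Morphisms of $\ETop$ are regular
by Theorem~\ref{thm:preservation}, so they induce logical maps of codomain
doctrines.

A regular doctrine map $\PP\to\Cod(\D)$ is a triple $(v,F,\theta)$ with
$\theta:F\delta_\PP\simeq v$. For fixed $F$, the pairs $(v,\theta)$ form a
contractible space. By~\eqref{eq:exact}, the space of such maps is naturally
equivalent to $\Fun_{\mathrm{reg}}(\TT\PP,\D)\core$. By
Lemma~\ref{lem:logical}, the logical components correspond to the functors
preserving every $u_i$. By Theorem~\ref{thm:preservation}, these are all the
morphisms of $\ETop$ from $\TT\PP$ to $\D$. Hence
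\[
 \Map_{\ETop}(\TT\PP,\D)\simeq\Map_{\Trip}(\PP,\Cod(\D)).
\]
The counit is the equivalence $\Ex(\D)\simeq\D$, so $\Cod$ is fully faithful.

Both functors leave the classes $\M_i$ unchanged, so the adjunction restricts to
closed hierarchies with truncated levels. On these objects, the morphisms
of~\cite{MarTripos} are those inducing regular functors that preserve dependent
products and the universal families. By Theorem~\ref{thm:preservation} and
Lemma~\ref{lem:logical}, they are exactly our morphisms.
\qed\end{proof}

\end{document}
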